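\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark*}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WS}{\W_\Sigma^{(d)}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\perf}{perf}

\title[Symmetric products of planar surfaces]{Tilting objects in partially wrapped Fukaya categories:\\ Symmetric products of planar surfaces}
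\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a tilting object in the partially wrapped Fukaya category of every symmetric product of a planar surface with an arbitrary non-empty set of stops. Its endomorphism algebra has an explicit basis, whose products we determine up to sign. For the disk this is the theorem of Dyckerhoff, Jasso and Lekili on higher Auslander algebras of type $\mathbb{A}$.

We also prove a converse. In positive genus, apart from the extreme symmetric powers, the Fukaya category is not Morita equivalent to any algebra, nor to any $\ZZ$-graded differential graded category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Two sets of integers $I=\{i_1<\dots<i_d\}$ and $J=\{j_1<\dots<j_d\}$ \emph{interlace} if
\[
 i_1\le j_1<i_2\le j_2<\dots<i_d\le j_d.
\]
The interlacing pairs of $d$-element subsets of $\{1,\dots,n\}$ index a basis $f_{JI}$ of Iyama's higher Auslander algebra $A_{n,d}$ of type $\mathbb{A}$. The product $f_{KJ}f_{JI}$ is $f_{KI}$ when $I$ and $K$ interlace, and zero otherwise.

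Let $\Sigma$ be a compact connected oriented surface and $\Lambda\subset\partial\Sigma$ a non-empty finite set of stops. Put
\[
 \WS=\W(\Sym^d(\Sigma),\Lambda^{(d)}),\qquad
 \Lambda^{(d)}=\bigcup_{p\in\Lambda}\{p\}\times\Sym^{d-1}(\Sigma),\qquad N=|\Lambda|-\chi(\Sigma),
\]
where $\W$ denotes Auroux's partially wrapped Fukaya category. The main theorem of Dyckerhoff, Jasso and Lekili \cite{DJL} states that $\WS\simeq\perf(A_{n,d})$ if $\Sigma$ is a disk with $n+1$ stops. We ask for which other surfaces $\WS$ is the derived category of an ordinary algebra. Three lines of work bear on this question.

\begin{enumerate}[label=(\Alph*)]
\item \textbf{Gentle algebras.} For $d=1$ there is always a formal generator, whose endomorphism algebra is a graded gentle algebra \cite{HKK}.

\item \textbf{Strands algebras.} For any $d$, Auroux \cite{AurICM,Aur} obtains a generator from a system of $N$ arcs. Its derived endomorphism algebra is a strands algebra in the sense of Lipshitz, Ozsv\'ath and Thurston \cite{LOT18}. Such algebras usually have non-trivial Massey products \cite{LOT15,Mat}. The categories $\WS$ can also be assembled by gluing \cite{MR,SZ}, but this does not by itself produce a formal generator.

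\item \textbf{Particular planar surfaces.} Lekili and Polishchuk \cite{LP} find a tilting object when $\Sigma$ is planar and $\Lambda$ consists of one or two points on a single boundary component. The resulting algebras are those of Ozsv\'ath and Szab\'o, see also \cite{MMW}. Lu and Wang \cite{LW} treat the symmetric square of an annulus with stops on both components. Their generator is formal if one component has a single stop, and is not formal otherwise. The case of the disk has been developed in other directions, for example in \cite{DiD,Pan}.
\end{enumerate}

\subsection*{Our results}

Let $\kk$ be a commutative ring. A \emph{tilting object} is a generator whose endomorphism complex has cohomology only in degree $0$.

\begin{introthm}[Theorem~\ref{thm:planar}]\label{A}
Let $\Sigma$ have genus zero, let $\Lambda$ be any non-empty set of stops, and let $1\le d\le N$. For a suitable grading structure, $\WS$ has a tilting object which is a sum of $\binom Nd$ explicit products of arcs. Hence there is a quasi-equivalence
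\[
 \perf(A_{\Sigma,d})\xrightarrow{\ \simeq\ }\WS
\]
with $A_{\Sigma,d}$ an ordinary $\kk$-algebra. The moves of Definition~\ref{def:move} form a basis of $A_{\Sigma,d}$. The product of two consecutive moves is, up to sign, their sum if this is a move, and is zero otherwise. For every other grading structure the same generator is formal.
\end{introthm}

For the disk $A_{\Sigma,d}$ is $A_{n,d}$. For $d\ge2$ the manifold $\Sym^d(\Sigma)$ admits a grading structure only in genus zero, so Theorem~\ref{A} covers every case in which the geometry provides a $\ZZ$-grading. In positive genus $\WS$ is $\ZZ/2$-graded, and it might still come from an algebra for a non-geometric reason. Our second theorem excludes this.

\begin{introthm}[Theorem~\ref{thm:genus}]\label{B}
Let $\kk$ be a field, let $\Sigma$ have positive genus, and let $2\le d\le N-2$. Then $\WS$ is not Morita equivalent to any $\ZZ$-graded differential graded category with its grading reduced modulo $2$. If $\operatorname{char}\kk\ne2$, then $\WS$ has no formal generator.
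\end{introthm}

\begin{introcor}
Over a field and for $2\le d\le N-2$, the category $\WS$ is Morita equivalent to an ordinary algebra, as a $\ZZ/2$-graded category, if and only if $\Sigma$ is planar.
\end{introcor}

The main new idea in Theorem~\ref{A} is to abandon a fixed system of arcs. We arrange the holes of $\Sigma$ in a row. In each product of arcs, the system used near a given hole is rotated by one stop for every factor lying to the left of that hole. Its shape also depends on the number of factors at the hole.

Several ingredients are borrowed. Our tight diagrams are modelled on the computations of the cohomology of strands algebras in \cite{LOT15,Mat}. The part of $A_{\Sigma,d}$ coming from boundary components without stops is the algebra of \cite{LP,MMW}. Determining degrees from products is the method of \cite{DJL,LP}. That strands algebras need not themselves be $\ZZ$-gradable was observed in \cite{LOT18}. Theorem~\ref{B} is a Morita invariant form of this observation, and its proof uses a rescaling argument in the spirit of \cite{Kal}.

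\begin{remark*}
We do not determine the signs in the multiplication of $A_{\Sigma,d}$ in general. They play no role in characteristic $2$, and they can be removed in the examples of \S\ref{sec:examples}, which include the disk. The existence of the tilting object is independent of them.
\end{remark*}

\subsection*{Conventions}

Fukaya categories are triangulated and idempotent complete. We write $\hom$ for morphism complexes and $\Hom^*$ for their cohomology, and compose from right to left. In Section~2 we work over $\ZZ$. The morphism complexes there are free with free cohomology, so the results extend to $\kk$. We write $[a,b]$ for an interval of integers.

\section{Preliminaries}

\subsection{Fukaya categories of symmetric products}

\subsubsection{Strand diagrams}

Arcs are properly embedded and have their ends in $\partial\Sigma\setminus\Lambda$. The components of $\partial\Sigma\setminus\Lambda$ are \emph{intervals} and \emph{circles}. We identify a set of $d$ disjoint arcs with its product, an object of $\WS$. A collection of disjoint arcs is \emph{admissible} if every complementary region contains a stop.

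A \emph{chord} is a positively oriented immersed path in $\partial\Sigma\setminus\Lambda$ between ends of arcs. Let $x$ and $y$ be $d$-element subsets of a collection of disjoint arcs. A \emph{diagram} $x\to y$ is a bijection in which each arc of $x$ is either joined to its image by a specified chord, or equals its image and is declared \emph{stationary}. Its \emph{multiplicity} is the sum of its chords as a $1$-chain. Its \emph{strands} on an interval are the chords and the ends of stationary arcs lying there. We regard strands as closed subsets of the interval.

\subsubsection{Results from Floer theory}

We use the following facts. Auroux works in characteristic $2$. As in \cite[\S1.1]{DJL} and \cite[\S2]{LP}, we use his results over $\ZZ$, where the same polygons are counted with signs. We never need to know these signs.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If a collection of disjoint arcs cuts $\Sigma$ into disks with at most one stop each, then its $d$-element subsets generate $\WS$ \cite[Theorem~1]{AurICM}.

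\item\label{F2} For subsets of an admissible collection, $\hom(x,y)$ is free on the diagrams and the higher products vanish. The differential is a signed sum of the resolutions of one crossing that create no double crossing. The product is concatenation up to sign, and is zero if the chords do not match or a double crossing arises. A stationary arc may be drawn at either of its ends \cite[Proposition~11]{AurICM}. In particular, $\hom(x,y)=\bigoplus_\mu\hom(x,y)_\mu$ is graded by multiplicities.

\item\label{F3} Suppose that three disjoint arcs and three chords $\alpha\to\beta\to\gamma\to\alpha$ bound a hexagon. Let $Y$ be a set of disjoint arcs outside it. If $|Y|=d-1$, the chords induce an exact triangle on $Y\times\alpha$, $Y\times\beta$, $Y\times\gamma$. If $|Y|=d-2$, the products of $Y$ with any two of $\alpha,\beta,\gamma$ are isomorphic up to shift \cite[\S5]{Aur}, \cite[\S2]{LP}. We call these isomorphisms \emph{slides}.

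\item\label{F4} For $\Lambda\subset\Lambda^+$ there is a stop-removal functor, which is the identity on products of arcs \cite{Syl}, \cite[\S1.1]{DJL}. If no chord from an arc of $x$ to an arc of $y$ meets $\Lambda^+$, the two Floer complexes $\hom(x,y)$ agree, and the functor is an isomorphism on $\Hom^*(x,y)$.

\item\label{F5} Join each arc to a base point by a path. Every Floer generator then closes up to a class in $H_1(\Sigma)=H_1(\Sym^d(\Sigma))$, its \emph{weight}. For topological reasons, the $A_\infty$-operations add weights, stop removal preserves them, and slides are homogeneous. If $\Sigma$ is planar, the grading structures form a torsor over $H^1(\Sigma)$. Up to shifts of the objects, a class in $H^1(\Sigma)$ changes each degree by its value on the weight \cite{Sei}.
\end{enumerate}

\subsection{Three lemmas}

\begin{lemma}\label{lem:weight}
In an admissible collection, two diagrams $x\to y$ of the same weight have the same multiplicity. Likewise, if the weights of diagrams $x\to y$ and $y\to z$ add up to that of a diagram $x\to z$, then so do the multiplicities.
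\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the arcs and $\partial\Sigma\setminus\Lambda$. The difference of the multiplicities closes up along the arcs to a cycle in $\Gamma$ that vanishes in $H_1(\Sigma)$. Admissibility gives $H_2(\Sigma,\Gamma)=0$, so the cycle is zero.
\end{proof}

The next lemma is a variant of the acyclicity statements in \cite{LOT15,DJL}.

\begin{lemma}\label{lem:acyclic}
Let $Z$ be an interval containing at most one end of each arc of an admissible collection. Suppose that in every diagram $x\to y$ of multiplicity $\mu$ two strands on $Z$ meet. Then $\hom(x,y)_\mu$ is acyclic.
\end{lemma}

\begin{proof}
A resolution outside $Z$ either increases the number of chords outside $Z$, or preserves it and removes a crossing between them. We may therefore filter the complex so that these chords are fixed in each graded piece. Such a piece is spanned by the bijections $\pi\colon I\to J$ with $\pi(i)\ge i$, for fixed subsets $I,J\subset Z$.

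By hypothesis $I$ and $J$ do not interlace. Hence there are consecutive elements $i<i'$ of $I$ such that no $j\in J$ satisfies $i\le j<i'$. The transposition $\sigma$ of $i$ and $i'$ then acts freely on the basis. Filter by the number of inversions other than $(i,i')$. By the lifting property of the Bruhat order \cite[Proposition~2.2.7]{BB}, the only remaining terms of the differential are $\pi\mapsto\pm\pi\sigma$ for $\pi(i)>\pi(i')$. The associated graded complex is acyclic.
\end{proof}

Call a finite non-empty set $P\subset\ZZ^k$ \emph{alcoved} if it is defined by bounds on the coordinates and by inequalities $z_a-z_b\le c_{ab}$, where the integers $c_{ab}$ have positive sum along every cycle. A \emph{step} in $P$ lowers one coordinate by $1$.

\begin{lemma}\label{lem:alcove}
An alcoved set has a least element, and any two elements $z\ge y$ are joined by a sequence of steps. Any two steps with the same source complete to a square. A function on steps whose sums along the two sides of each square agree has the form $(z\to z')\mapsto\varphi(z)-\varphi(z')$.
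\end{lemma}

\begin{proof}
The set is closed under coordinatewise minima. This gives the least element and the squares. Suppose that $z_a>y_a$ and that $z_a$ cannot be lowered. Then $z_b-z_a=c_{ba}$ for some $b$, and so $z_b>y_b$. If this could be repeated indefinitely we would obtain a cycle of sum zero. Hence there is a step from $z$ towards $y$. Finally, define $\varphi(z)$ by summing along steps down to the least element. By induction on $z$ and the condition on squares, the sum does not depend on the path.
\end{proof}

\section{Fukaya categories of symmetric products of planar surfaces}

In this section $\Sigma$ has genus zero. Choose an \emph{outer} boundary component, carrying $n+1\ge1$ stops. The other components are $q$ \emph{punctures}, which have no stops, and $s$ \emph{holes}, which have $m_1,\dots,m_s\ge1$ stops. Thus
\[
 N=q+\sum_{i=1}^s(m_i+1)+n.
\]

\subsection{The algebra $A_{\Sigma,d}$}

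\begin{definition}
A \emph{state} consists of subsets $X\subset[1,q]$ and $I\subset[1,n]$, integers
\[
 |X|=h_0\le h_1\le\dots\le h_s=d-|I|\qquad\text{with}\qquad h_i-h_{i-1}\le m_i+1,
\]
and sets of \emph{marks} $M_i\subset[h_{i-1}+1,h_{i-1}+m_i+1]$ for $1\le i\le s$. We require that $M_i$ have equally many \emph{lower} marks, which are $\le h_i$, and \emph{upper} marks, which are $>h_i$. This common number is denoted $r_i$.
\end{definition}

\begin{notation}
When discussing the $i$-th hole we drop the index and put $h=h_{i-1}$, $h'=h_i$ and $\delta=h'-h$. The \emph{inner pair} is $\{h',h'+1\}$ and the \emph{outer pair} is $\{h+1,h+m+1\}$. For finite sets of integers of equal size, $M\rightsquigarrow\wt M$ means that for each $a$ the $a$-th element of $M$ exceeds the $a$-th element of $\wt M$ by $0$ or $1$.
\end{notation}

The symmetric difference of $M$ and $[h+1,h']$ is an arbitrary $\delta$-element subset of a set of size $m+1$. Hence there are $\binom Nd$ states.

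\begin{definition}\label{def:move}
Let $x,\wt x$ be states such that all $\e_i=h_i-\wt h_i$ lie in $\{0,1\}$. A \emph{move} $x\to\wt x$ is a vector $(\nu,\kappa)\in\ZZ^q\times\ZZ^s$ satisfying the following conditions.
\begin{enumerate}
\item[(P)] For $1\le j\le q+1$ put $t_j=|X\cap[1,j-1]|-|\wt X\cap[1,j-1]|$, and put $\nu_{q+1}=0$. Then $|t_j|\le1$ and $\nu_j\ge\max(0,-t_j)$. Moreover, there is an injection
\[
 \{j\mid(\nu_j,t_j)\ne(0,0)\}\longrightarrow X
\]
sending $j$ to $j-1$ if $t_j=1$, to $j$ if $t_j=-1$, and to either of them if $t_j=0$.

\item[(H)] At the $i$-th hole put $\e=\e_{i-1}$, $\e'=\e_i$, $\kappa=\kappa_i$ and $\kappa'=\kappa+r-\wt r$. Then $\e+\kappa$ and $\e'+\kappa'$ lie in $\{0,1\}$. Delete
\[
\begin{array}{ll}
\text{the inner pair of $x$ from $M$ if }\kappa'=1,&\text{the inner pair of $\wt x$ from $\wt M$ if }\kappa'=-1,\\
\text{the outer pair of $x$ from $M$ if }\kappa=-1,&\text{the outer pair of $\wt x$ from $\wt M$ if }\kappa=1.
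\end{array}
\]
The pairs deleted from each set must be disjoint subsets of it, and the remaining sets must satisfy $M^-\rightsquigarrow\wt M^-$.

\item[(O)] The set $I$, with $0$ adjoined if $\e_s=1$, interlaces with $\wt I$.
\end{enumerate}
The \emph{sum} of moves $f\colon x\to y$ and $g\colon y\to z$ is the sum of their vectors, which may or may not be a move $x\to z$.
\end{definition}

The rest of this section proves the following theorem. The products of arcs $L_x$ are defined in \S\ref{sec:gen}.

\begin{theorem}\label{thm:planar}
There are a grading structure on $\Sym^d(\Sigma)$ and gradings of the $L_x$ such that $T=\bigoplus_xL_x$ is a tilting object of $\WS$. Its endomorphism algebra $A_{\Sigma,d}$ has the moves as a basis. For moves $f\colon x\to y$ and $g\colon y\to z$, the product $gf$ is plus or minus their sum if this is a move, and is zero otherwise. For every grading structure, $\hom(T,T)$ is formal.
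\end{theorem}

\subsection{The generators}\label{sec:gen}

Fix an interval $Z$ on the outer boundary. Draw it at the bottom, oriented from left to right. Above it place the punctures $C_1,\dots,C_q$ and then the holes, in a row. We use the following arcs, listed from left to right.

\begin{itemize}
\item The arc $p_j$ joins $C_j$ to $C_{j+1}$ for $j<q$, and $p_q$ joins $C_q$ to $Z$.

\item Around each hole choose an annulus that meets $Z$ in a subinterval, different annuli being disjoint. It contains arcs $c_j$, $j\in\ZZ$, from $Z$ to the hole. Here $c_j$ is obtained from $c_{j-1}$ by moving its end on the hole counter-clockwise past one stop. Let $\ell_j=\ell_{j+m}$ be the small arc cutting off that stop.

\item The disjoint arcs $e_1,\dots,e_n$ join $Z$ to the other $n$ outer intervals. They are numbered along $Z$ and pass to the right of all holes and punctures.
\end{itemize}

Any $m+1$ consecutive arcs $c_j$ can be drawn disjoint from each other and from all the $\ell_j$. Their ends on $Z$ are then in increasing order. On an interval of the hole, those ends that are present occur in the order
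\begin{equation}\label{eq:order}
 \ell_{j+1},\quad c_j,\quad c_{j+m},\quad \ell_j.
\end{equation}
The chords $c_{j-1}\to c_j\to\ell_j\to c_{j-1}$ bound a hexagon as in \ref{F3}. Note that the end of $p_q$ is the first one on $Z$.

\begin{definition}
For a state $x$, let $L_x$ be the product of the arcs $p_j$ with $j\in X$, the arcs $e_j$ with $j\in I$, and, at each hole, the arcs
\[
 c_j\quad(j\in[h+1,h']\setminus M)\qquad\text{and}\qquad\ell_j\quad(j\in M,\ j>h').
\]
We often write $x$ for $L_x$.
\end{definition}

To define weights, take the base point in $Z$. Join $\ell_j$ to it through $c_j$, so that the path depends on the integer $j$. Join $p_j$ to it through $p_{j+1},\dots,p_q$ along the shortest chords. Then weights have coordinates $(\nu,\kappa)\in\ZZ^q\times\ZZ^s$, as follows. The number $\nu_j$ is the multiplicity of the half of $C_j$ leading from $p_j$ to $p_{j-1}$, or of all of $C_1$ if $j=1$. The chords in $Z$ and the chords $\ell_{j+1}\to c_j\to\ell_j$ contribute $0$ to $\kappa$. For a strand on a hole, raising the index of its target by $m$ adds $1$, and raising that of its source subtracts $1$.

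\begin{proposition}\label{prop:gen}
The objects $L_x$ generate $\WS$. Moreover, $\Hom^*(x,\wt x)=0$ unless all $\e_i=h_i-\wt h_i$ lie in $\{0,1\}$.
\end{proposition}

\begin{proof}
At a hole, consider the systems
\[
 S(a,a')=\{c_{a+1},\dots,c_{a'},\ell_{a'+1},\dots,\ell_{a+m+1}\},\qquad1\le a'-a\le m+1.
\]
Changing $a$ or $a'$ by one replaces two arcs of a hexagon by another two. By \ref{F3}, the subcategory generated by the products of a fixed set of arcs elsewhere with the $\delta$-element subsets of $S(a,a')$ is therefore independent of $(a,a')$.

It follows that the $L_x$ with given $h_0,\dots,h_s$ generate the same subcategory as the products of arcs from the system
\[
 \mathcal R=\{p_1,\dots,p_q\}\cup\bigcup_{\text{holes}}S(0,m+1)\cup\{e_1,\dots,e_n\}
\]
having the same number of factors in each group. The system $\mathcal R$ cuts $\Sigma$ into disks with one stop each, so \ref{F1} gives the first claim. It suffices to prove the second claim for products from $\mathcal R$. There $\e_i$ is the multiplicity of any diagram on the part of $Z$ between two consecutive groups. If $\e_i<0$ there are no diagrams, and if $\e_i\ge2$ Lemma~\ref{lem:acyclic} applies.
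\end{proof}

\subsection{Tight diagrams}

In this subsection we consider any collection of the arcs above that is admissible, possibly after adding stops to the holes. A diagram is \emph{tight} if its strands on each interval are pairwise disjoint and each circle carries at most one chord. For any diagram we define $t_j$ as in (P). Then the two halves of $C_j$ have multiplicities $\nu_j$ and $\nu_j+t_j$. We measure the length of a chord on a circle in half-turns.

\begin{lemma}\label{lem:tight}
Let $D\colon x\to y$ be a tight diagram of multiplicity $\mu$.
\begin{enumerate}
\item No arc of $x\cap y$ has an end in the interior of a chord of $D$ on an interval. All diagrams of multiplicity $\mu$ have the same chords on the intervals.
\item Taking the coefficient of $D$ is a quasi-isomorphism $\hom(x,y)_\mu\to\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By tightness such an arc is not stationary, and no chord starts or finishes at the end in question. So chords both start and finish at its other end, which must then lie on a circle. The arc is therefore $p_q$, whose end on $Z$ is not interior to any chord. This proves the first assertion. Another diagram of multiplicity $\mu$ could differ from $D$ on an interval only by breaking a chord at an end of an arc of $x\cap y$.

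(2) By (1) the differential involves only the circles. Two chords on the same circle have even total length, so a circle with $t_j\ne0$ carries one prescribed chord. Consider a maximal run $C_a,\dots,C_b$ of circles with $t_j=0$ and $\nu_j>0$. Each of them needs a chord starting at one of $p_{a-1},\dots,p_b$. If one of these arcs is absent from $x$ or starts a chord elsewhere, the chords on the run are forced. (The arc $p_0$ is always absent.)

Otherwise, let $l_j\in[0,2\nu_j]$ be the length of the chord on $C_j$ starting at $p_{j-1}$, or $0$ if there is none. The chord starting at $p_j$ has length $2\nu_j-l_j$, so $l_j<2\nu_j$ forces $l_{j+1}=0$. Thus the possibilities are indexed by $l=\sum l_j$. The tight ones are those for which $l$ is a partial sum $2(\nu_a+\dots+\nu_j)$, possibly empty.

Between two consecutive partial sums $l'<l''$ only one $l_j$ varies. There are $|l_j-\nu_j|$ crossings on $C_j$, and resolving them gives all the possibilities with one crossing fewer. Hence each of the ranges $l'<l\le l''$ and $l'\le l<l''$ gives a complex with ranks $1,2,\dots,2,1$ and all matrix entries $\pm1$. Such a complex is exact over every field, and so over $\ZZ$.

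No resolution is tight on the run where it takes place. The possibilities different from that of $D$ therefore span a subcomplex. It is filtered by the ranges of the first kind above the value for $D$ and those of the second kind below it, and so it is acyclic. Filtering run by run, we conclude that the diagrams other than $D$ span an acyclic subcomplex.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that there are tight diagrams $x\to y$, $y\to z$ and $x\to z$ of multiplicities $\mu_1$, $\mu_2$ and $\mu_1+\mu_2$. Then the product of generators of the first two cohomology groups generates the third.
\end{lemma}

\begin{proof}
Let $D$ be the third diagram. We claim that each of its chords can be cut into an initial and a final piece, possibly empty, so that the initial pieces add up to $\mu_1$.

On an interval, each segment of a chord of $D$ belongs to exactly one of $\mu_1$ and $\mu_2$. If a segment of $\mu_2$ immediately preceded one of $\mu_1$, the arc between them would belong to $x\cap z$. This contradicts Lemma~\ref{lem:tight}(1).

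On $C_j$, cut the chord at the length prescribed by $\mu_1$. Write $t^1,t^2$ for the values of $t$ of the first two diagrams. The initial piece has the right multiplicity unless $t^1_j=-t^2_j\ne0$ and the chord starts at the wrong arc. Suppose that $t^1_j=1$, $t^2_j=-1$ and that the chord starts at $p_j$. Then $p_j\in x$, which forces $t^1_{j+1}=1$. Since $p_j$ is already used in $D$, we have $t^1_{j+1}+t^2_{j+1}\ne1$, so $t^2_{j+1}=-1$. Thus $j<q$, and the chord of $D$ on $C_{j+1}$ starts at $p_{j+1}$. Iterating gives a contradiction. The case $t^1_j=-1$ is symmetric and ends at $t^1_1=0$. This proves the claim.

The multiplicity determines the arcs at which the initial pieces finish, so these are the arcs of $y$. We obtain a factorisation $D=\pm D_2D_1$ without double crossings, and it is the only one with multiplicities $\mu_1,\mu_2$. Both factors are tight by Lemma~\ref{lem:tight}(1). By Lemma~\ref{lem:tight}(2) they occur with coefficient $\pm1$ in generating cocycles. Hence $D$ occurs with coefficient $\pm1$ in the product, which is therefore a generator.
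\end{proof}

\subsection{Morphisms between the generators}

The arcs of two states need not form an admissible collection. We repair this as follows. Let $x,\wt x$ be states with all $\e_i\in\{0,1\}$. At a given hole, translate the indices so that $h=0$. The arcs of $x$ and $\wt x$ at this hole are among
\begin{equation}\label{eq:list}
 c_{1-\e},\dots,c_\delta,\qquad\ell_{\delta+1-\e'},\dots,\ell_{m+1}.
\end{equation}
So are those of any state whose $h_i$ lie between those of $x$ and $\wt x$. There are two exceptional cases, both with $\e=\e'=1$.

\begin{itemize}
\item In the \emph{full case} $\delta=m+1$. We replace the arc $c_0$ of $\wt x$ first by $\ell_1=\ell_{m+1}$ and then by $c_{m+1}$, using two slides. This isomorphism has $\kappa=1$.
\item In the \emph{small case} $\delta=1$ and both states use the arc $\ell_1$. We change nothing.
\end{itemize}

In all other cases with $\delta,\wt\delta\ge1$ we add stops, with reference to the order \eqref{eq:order}. If $\e'=1$ and $\ell_\delta\notin x$, we add a stop just after the end of $\ell_\delta$ that is first on its interval. If $\e=1$ and $\ell_1\notin\wt x$, we add a stop just before the end of $\ell_1$ that is last on its interval. We call the result the \emph{model} of $(x,\wt x)$.

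\begin{lemma}\label{lem:model}
In the model the arcs of $x$ and $\wt x$ are admissible. They remain so if all of \eqref{eq:list} is included at the non-exceptional holes. The added stops do not change $\Hom^*(x,\wt x)$. In every diagram $x\to\wt x$, the strands on the intervals of the holes are pairwise disjoint.
\end{lemma}

\begin{proof}
All claims are clear at an exceptional hole. At another hole, a region without stops lies between two of the $c_j$, so $\delta,\wt\delta\ge1$. It borders an arc $\ell_j$ with $2-\e\le j\le\delta$. By \eqref{eq:list}, either $j=\delta$ and $\e'=1$, or $j=1$ and $\e=1$. Now $\ell_\delta\in x$ forces $\delta=1$, and $\ell_1\in\wt x$ forces $\wt\delta=1$. So, outside the small case, a stop has been added to this region. An added stop is crossed only by chords starting at $\ell_\delta\notin x$, or finishing at $\ell_1\notin\wt x$. Hence \ref{F4} applies.

Two strands that meet have starting points $i<i'$ and end points $j<j'$ with $i'\le j$. By \eqref{eq:order}, the points $i'$ and $j$ belong to arcs $c_a\in x$ and $c_b\in\wt x$ with $a\le b$. If $i$ or $j'$ also belonged to an arc $c$, both states would use exactly $c_1,\dots,c_{m+1}$, leaving only two ends on the interval. So $\ell_{a+1}\in x$ and $\ell_b\in\wt x$. The first gives $a=\delta\ge2$ and the second gives $b=1-\e$, contradicting $a\le b$.
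\end{proof}

\begin{proposition}\label{prop:hom}
The part of $\Hom^*(x,\wt x)$ of weight $(\nu,\kappa)$ is free of rank one if $(\nu,\kappa)$ is a move, and is zero otherwise.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:gen} we may work in the model. Suppose that a diagram has disjoint strands on $Z$. By Lemma~\ref{lem:model} it has disjoint strands on all intervals. Two chords on a circle can be replaced by one chord and a stationary arc, so there is a tight diagram of the same multiplicity. By Lemmas~\ref{lem:weight}, \ref{lem:acyclic} and \ref{lem:tight}, it remains to show that the weights of tight diagrams are exactly the moves.

The numbers of strands passing between the groups of arcs are the $\e_i$, so the question is separate for each group. For the punctures the answer is (P), where the injection records the arc at which each chord starts. For the arcs $e_j$ it is (O).

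Consider a hole. In the full case there is one tight possibility. The entering strand finishes at $c_1$, the chord $c_1\to c_{m+1}$ runs along the hole, and the leaving strand starts at $c_{m+1}$. After undoing the slides it has $\kappa=0$, as (H) requires.

Outside the full case, \eqref{eq:order} shows that the possible strands on the hole are $\ell_j\to\ell_j$ and $\ell_j\to\ell_{j-1}$, with these integer indices, and
\[
\begin{array}{llll}
\text{(a)}\ \ \ell_{\delta+1}\to c_\delta&(\e'=0,\ \kappa'=1),\qquad&
\text{(b)}\ \ c_\delta\to\ell_\delta&(\e'=1,\ \kappa'=-1),\\[2pt]
\text{(c)}\ \ c_1\to\ell_{m+1}&(\e=0,\ \kappa=1),&
\text{(d)}\ \ \ell_{m+1}\to c_0&(\e=1,\ \kappa=-1).
\end{array}
\]
The brackets say when each chord is available and which value it gives. We have $\kappa'=0$ if (a) and (b) are absent, and $\kappa=0$ if (c) and (d) are absent. The chord $c_1\to c_{m+1}$ would need $\e'=0$, and would leave the arc $c_{m+1}\in x$ without an image.

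For $\delta=\wt\delta=1$ there are two further possibilities. One is the chord $\ell_2\to\ell_{m+1}$, which we count as (a) and (c). The other is the stationary arc $\ell_{m+1}=\ell_1$, which we count as (b) and (d). They give precisely the two moves with $\delta=1$ and $\kappa=\kappa'=\pm1$, and we now set them aside.

The remaining small arcs can be matched if and only if the upper marks satisfy (H). On $Z$, regard an entering strand as starting at $0$ and a leaving strand as finishing at $\delta$. The strands can be chosen disjoint if and only if their starting points and end points interlace. Equivalently, the complements of these two sets in $[1-\e,\delta]$ are related by $\rightsquigarrow$.

The first complement consists of the lower marks of $x$, together with $\delta$ in case (b) and $1$ in case (c). The second consists of the lower marks of $\wt x$, together with $\delta$ in case (a) and $0$ in case (d). Each additional element has only one possible partner under $\rightsquigarrow$:
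\[
 \text{(a)}\ \ \delta\mapsto\delta,\qquad\text{(b)}\ \ \delta\mapsto\delta-1,\qquad\text{(c)}\ \ 1\mapsto1,\qquad\text{(d)}\ \ 1\mapsto0.
\]
In each case the partner is the lower mark that is deleted in (H). Removing these matched elements gives condition (H) for the lower marks. Conversely, if (H) holds, the matched elements lie beyond all the remaining lower marks and can be put back.
\end{proof}

\subsection{Composition}

From now on we identify each move with a generator of the corresponding group. At a hole there are three kinds of elementary move, which leave all other data unchanged:
\begin{itemize}
\item a \emph{descent} lowers one mark by $1$;
\item an \emph{annihilation} $v$ removes the inner pair, and has $\kappa=0$, $\kappa'=1$;
\item a \emph{creation} $u$ inserts the outer pair, and has $\kappa=1$, $\kappa'=0$.
\end{itemize}

\begin{proposition}\label{prop:product}
Let $f\colon x\to y$ and $g\colon y\to z$ be moves. If their sum is a move, then $gf$ equals it up to sign. Otherwise $gf=0$.
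\end{proposition}

\begin{proof}
The last claim follows from Proposition~\ref{prop:hom}, so assume that the sum is a move. A \emph{clash} is an occurrence, at some hole, of
\[
 (\kappa'_f,\kappa'_g)=(-1,1)\qquad\text{or}\qquad(\kappa_f,\kappa_g)=(1,-1).
\]
Reflecting the annulus around a hole reverses the chords and exchanges (a) with (c) and (b) with (d). It also exchanges the two kinds of clash and the two kinds of added stop. Our arguments at a hole are local, so we give them for one kind only.

\emph{Step 1: there is no clash.} Take the model of $(x,z)$. We claim that $x,y,z$ lie in one admissible collection, and that $f$ and $g$ are represented by tight diagrams avoiding the added stops.

In the full case $y$ has no marks at the hole. Indeed, a mark would require $\kappa_f=1$ or $\kappa'_f=-1$, while $\kappa_f+\kappa_g=\kappa'_f+\kappa'_g=0$. If $c_0\in y$, replace it by $c_{m+1}$ as for $z$. In the small case, if $y$ contains both $c_0$ and $c_1$, slide $c_0$ to $\ell_1$. In both cases the arcs at the hole are now admissible without added stops. Two strands on the hole cannot meet, because either each interval has at most two ends or one of the objects has only one arc there. So $f$ and $g$ are still represented by tight diagrams, by the first paragraph of the proof of Proposition~\ref{prop:hom}.

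In the other cases admissibility follows from Lemma~\ref{lem:model}. Suppose that a stop was added next to $\ell_\delta$, so that $\e'=1$ and $\ell_\delta\notin x$. The diagram of $f$ avoids it. If that of $g$ does not, it has a chord starting at $\ell_\delta\in y$. There are two possibilities.
\begin{itemize}
\item The state $y$ has $h'=\delta-1$. The chord is then of kind (a), since kind (d) would put us in the full case. So $\kappa'_g=1$. As $\e'+\kappa'_f+\kappa'_g\le1$, we get $\kappa'_f=-1$.
\item The state $y$ has $h'=\delta$. Then $\delta=1$, the state $y$ has $h=0$ and uses $\ell_{m+1}$, and $\e=1$. Since $\ell_{m+1}\notin x$ we have $\kappa_f=1$, and hence $\kappa_g=-1$.
\end{itemize}
Both are clashes, which proves the claim.

By Lemmas~\ref{lem:weight} and \ref{lem:cut}, the product of generators is a generator in the category with added stops. Stop removal is an isomorphism on $\Hom^*(x,z)$, and it sends the other two generators to integer multiples of $f$ and $g$. Therefore $gf$ is a generator.

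\emph{Step 2: $\kappa'_f=-1$ and $g=v$ at the same hole.} Write $y=Y\times\ell_\delta$ and $z=Y\times c_{\delta-1}$. By \ref{F3} it suffices to show that $\Hom^*(x,Y\times c_\delta)$ vanishes in the weight of $f$. The model of $(x,y)$ also computes this group, as in Lemma~\ref{lem:model}. In the small case $\kappa_f=-1$, and there is no strand $\ell_{m+1}\to c_1$ of this weight.

Otherwise a tight diagram for $f$ contains the chord (b). Replace it by the stationary arc $c_\delta$. We obtain a diagram $x\to Y\times c_\delta$ of the required weight. Its multiplicity vanishes on both sides of the end of $c_\delta$ on the hole, and is $1$ just to the right of its end on $Z$. In every diagram of this multiplicity, therefore, two strands meet at the end of $c_\delta$ on $Z$. Lemmas~\ref{lem:weight} and \ref{lem:acyclic} give the vanishing. By reflection, the proposition also holds if $f=u$ and $\kappa_g=-1$.

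\emph{Step 3: induction on the number of clashes.} Suppose that $(\kappa'_f,\kappa'_g)=(-1,1)$ at some hole. By (H), the move $g$ is the sum of $v$ and a move $g'$ with $\kappa'=0$ at this hole. The pair $(v,g')$ has no clash, so $g=\pm g'v$. By Step 2, $vf=\pm f'$ for a move $f'$. The pair $(f',g')$ has one clash fewer than $(f,g)$, and $gf=\pm g'f'$. The other kind of clash is removed in the same way, by writing $f=\pm uf'$.
\end{proof}

\subsection{The quasi-equivalence $\WS\simeq\perf(A_{\Sigma,d})$}

\subsubsection{Grading structures}

Fix any grading structure and any gradings of the $L_x$. By Proposition~\ref{prop:hom} each move is homogeneous. By Proposition~\ref{prop:product} degrees add whenever the sum of two moves is a move.

\begin{proposition}\label{prop:degree}
After shifting the objects $L_x$, the degree of a move is a linear function of its weight.
\end{proposition}

\begin{proof}
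We ignore signs. The \emph{profile} $\eta$ of a state is the sequence
\[
 |X\cap[1,j]|\ \ (0\le j\le q),\qquad h_1,\dots,h_s,\qquad h_s+|I\cap[1,j]|\ \ (1\le j\le n).
\]
The profiles form an alcoved set. The \emph{type} of a state consists of its profile and the numbers $r_i$. The type of a move consists of its weight and the types of its two states. We apply Lemma~\ref{lem:alcove} repeatedly.

\emph{Step 1: descents.} The states of a given type form an alcoved set, with the marks as coordinates. Its steps are the descents, and the diagonals of its squares are moves. We may therefore shift so that all descents have degree $0$. The moves of a given type also form an alcoved set, with the undeleted marks of both states as coordinates. Two moves related by a step differ by composition with a descent. Hence the degree of a move now depends only on its type. All further shifts will depend only on the type of a state.

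\emph{Step 2: annihilations and unmarked states.} Annihilations at different holes commute, with non-zero composite. So, for each profile, we may shift so that all annihilations have degree $0$. We can still shift by a function of the profile.

Between states without marks there is a move with $\nu=0$ exactly when the following hold: $\eta-\wt\eta$ has entries in $\{0,1\}$; an arc $p_j$ lies in $x$ if both adjacent entries are lowered; and an arc $e_j$ does not lie in $x$ if both adjacent entries are lowered. Steps satisfy these conditions. So do diagonals of squares, since the two entries adjacent to $p_j$ or $e_j$ cannot both be lowered separately. The conditions persist if $\wt\eta$ is replaced by an intermediate profile, so each such move is a product of steps. We may thus shift so that all these moves have degree $0$.

\emph{Step 3: creations.} A creation at the $i$-th hole commutes with the annihilations at all holes, including the $i$-th, with non-zero composite. Its degree $w_i(\eta)$ therefore depends only on the profile. It is defined when $1\le\delta\le m$.

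Let $f$ be a move with $\kappa=\kappa'=0$ and $r\ge1$ at this hole. Let $f^-$ denote a move of the type obtained by lowering $r$ in both states. Within its type we can choose $f$ so that the marks of both states are packed around their inner pairs. Then
\[
 vf=f^-v\quad\text{if }\e'=0,\qquad\qquad f=f^\circ v\ \text{ and }\ vf^\circ=f^-\quad\text{if }\e'=1,
\]
where $f^\circ$ has $\kappa'=-1$. Hence $\deg f=\deg f^-$. Packing the marks towards the outer pairs instead gives
\[
 fu=uf^-\quad\text{if }\e=0,\qquad\qquad f=uf^\circ\ \text{ and }\ f^\circ u=f^-\quad\text{if }\e=1,
\]
where now $f^\circ$ has $\kappa=-1$. Hence $w_i(\eta)=w_i(\wt\eta)$.

This applies whenever two profiles with $1\le\delta\le m$ are joined by a move of Step 2, because we can insert the inner pair in both states. These profiles are connected by such moves, by Lemma~\ref{lem:alcove}. (For $m=1$, treat $h$ and $h'-1$ as a single coordinate.) So $w_i$ is a constant.

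Now let $f$ be any move with $\nu=0$. At a hole, there is a move $f'$ with
\[
 f=f'v\ \ (\kappa'=1),\qquad vf=f'\ \ (\kappa'=-1),\qquad f=uf'\ \ (\kappa=1),\qquad fu=f'\ \ (\kappa=-1).
\]
These relations reduce us to $\kappa=\kappa'=0$ without changing $\deg f-\sum w_i\kappa_i$. Passing repeatedly to $f^-$ then removes all marks. By Step 2, $\deg f=\sum w_i\kappa_i$.

\emph{Step 4: punctures.} If $X$ meets $\{j-1,j\}$, there is a move $U_j\colon x\to x$ whose only non-zero coordinate is $\nu_j=1$. Such states are connected by descents, annihilations and steps of the profile, since their profiles form an alcoved set. By (P), $U_j$ commutes with each of these moves, with non-zero composite. So its degree $w'_j$ is independent of $x$.

If $j\in X$ and $j-1\notin X$, there is a move $V_j$ of the same weight that replaces $j$ by $j-1$. Its composite with the reverse step is $U_j$, so it also has degree $w'_j$.

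Let $f$ be a move with $\nu\ne0$. If $\nu_j>\max(0,-t_j)$ for some $j$, then $f=f'U_j$ for a move $f'$. Otherwise $f=f'V_j$, where $j$ is the least index with $t_j=-1$. By induction on $\sum\nu_j$ we obtain
\[
 \deg f=\sum_jw'_j\nu_j+\sum_iw_i\kappa_i.\qedhere
\]
\end{proof}

\subsubsection{The proof of Theorem~\ref{thm:planar}}

\begin{proof}
By Proposition~\ref{prop:degree} and \ref{F5}, we can choose the grading structure so that every move has degree $0$. By Propositions~\ref{prop:hom} and \ref{prop:product}, $\Hom^*(T,T)$ is then concentrated in degree $0$ and has the stated basis and products. Since $T$ generates by Proposition~\ref{prop:gen}, it is a tilting object and $\WS\simeq\perf(A_{\Sigma,d})$.

For an arbitrary grading structure, choose a minimal model of $\hom(T,T)$ that respects weights. This is possible because the complex and its cohomology are free. By Proposition~\ref{prop:degree} all its operations $m_k$ have degree $0$. As $m_k$ has degree $2-k$, only $m_2$ is non-zero.
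\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection{The disk}

If $q=s=0$, the states are the $d$-element subsets of $[1,n]$ and the moves are the interlacing pairs. The signs can be removed as in \cite{DJL}. Let $f_{JI}$ be the crossingless diagram $I\to J$, defined when $i_a\le j_a$ for all $a$, and let $O=[1,d]$. Change the sign of $f_{JI}$, if necessary, so that $f_{JI}f_{IO}=f_{JO}$ at the level of cochains. Associativity makes all signs positive, and so $A_{\Sigma,d}\cong A_{n,d}$.

\subsubsection{The annulus with two stops on each component}

Let $d=2$, $q=0$, $s=1$, $m_1=2$ and $n=1$, and write $e=e_1$. This is the first case in which the generator of \cite{LW} is not formal. There are six states and $21$ moves. After changing the signs of some arrows, $A_{\Sigma,2}$ is given by the quiver
\[
\begin{tikzcd}
c_1\times\ell_3\ar[r,"a"]\ar[dr,"\sigma"']&c_1\times c_2\ar[r,"\beta"]\ar[d,"b"]&\ell_2\times e\ar[r,"v"]&c_1\times e\ar[dl,"u"]\\
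&c_2\times\ell_3\ar[r,"\gamma"']&\ell_3\times e\ar[u,"\rho"]&
\end{tikzcd}
\]
with the relations $\beta a=\rho\gamma\sigma$, $\gamma b=uv\beta$ and $\rho u=v\rho=0$. The summands of $T$ involve five arcs, although $N=4$.

\section{Fukaya categories of symmetric products in positive genus}

In this section $\kk$ is a field, $\Sigma$ has positive genus, and $2\le d\le N-2$. All categories are $\ZZ/2$-graded.

\subsection{The obstruction}

\begin{theorem}\label{thm:genus}
The category $\WS$ is not Morita equivalent to a $\ZZ$-graded differential graded category with its grading reduced modulo $2$. If $\operatorname{char}\kk\ne2$, it is not Morita equivalent to a $\ZZ/2$-graded algebra with zero differential.
\end{theorem}

We deduce this from two Massey products in a category with six objects.

\begin{lemma}\label{lem:four}
There is an admissible collection of $N$ arcs containing four arcs $\alpha_1,\alpha_2,\beta,\gamma$ with the following property. Their ends lie on three disjoint segments of $\partial\Sigma\setminus\Lambda$, containing no other ends, in the orders
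\begin{equation}\label{eq:pattern}
 (\alpha_1,\gamma,\beta),\qquad(\alpha_2,\gamma,\beta),\qquad(\alpha_1,\alpha_2).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma$ as the boundary connected sum of a one-holed torus and a surface $\Sigma'$ carrying all the stops. Cut $\Sigma'$ by $N-2\ge2$ arcs into disks with one stop each. As $\Sigma'$ is connected, two distinct arcs $e,e'$ have consecutive ends in $\partial\Sigma'\setminus\Lambda$. Perform the sum just before these ends, and add the two standard arcs $a,b$ of the torus. One segment now carries the ends $a,b,a,b,e,e'$. Take two more short segments around the other ends of $e$ and $e'$.

A regular neighbourhood of these three segments and four arcs is a one-holed torus with three marked boundary segments. The same is true of the ribbon graph \eqref{eq:pattern}: it is a subdivided theta graph with the same cyclic order at both trivalent vertices. We may therefore replace $a,b,e,e'$ by four arcs as in \eqref{eq:pattern}. The $N$ arcs still form a basis of $H_1(\Sigma,\partial\Sigma\setminus\Lambda)$. A region without stops would give a non-trivial relation between them, so they are admissible.
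\end{proof}

Fix $d-2$ of the other $N-4$ arcs, and multiply them by each of the six pairs from $\alpha_1,\alpha_2,\beta,\gamma$. Let $\B$ be the differential graded category on these six objects spanned by the diagrams whose chords lie in the three segments. The other diagrams span a differential graded ideal, so $\B$ is a retract of a full subcategory of $\WS$. It is finite-dimensional and directed, and all its endomorphism algebras equal $\kk$.

\begin{proposition}\label{prop:scale}
Let $R$ be a commutative $\kk$-algebra and $\tau\in R^\times$. Suppose that there is an $A_\infty$-isomorphism $(\B\otimes R,\tau\partial)\to(\B\otimes R,\partial)$ that fixes the objects and preserves multiplicities. Then $\tau^2=1$.
\end{proposition}

\begin{proof}
Denote the short chords by $x_j\colon\alpha_j\to\gamma$ and $y_j\colon\gamma\to\beta$ on the $j$-th segment, and $z\colon\alpha_1\to\alpha_2$. Write $(\chi|\omega)$ for the diagram with the single chord $\chi$ and the stationary arc $\omega$. The isomorphism multiplies each such diagram with a short chord by a unit $\lambda(\chi|\omega)$.

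Let $\{i,j\}=\{1,2\}$. The complex of morphisms $\alpha_1\times\alpha_2\to\beta\times\gamma$ of multiplicity $x_1+x_2+y_j$ is spanned by the single diagram
\[
 D_j=\pm(x_i|\beta)(y_j|\alpha_i)(x_j|\alpha_i).
\]
On the other hand, \ref{F2} gives
\[
 (y_j|\alpha_j)(x_i|\alpha_j)=0,\qquad
 (x_j|\beta)(y_j|\alpha_j)=\pm\partial(y_jx_j|\gamma),\qquad
 (y_jx_j|\gamma)(x_i|\alpha_j)=\pm D_j.
\]
So the Massey product of $(x_j|\beta)$, $(y_j|\alpha_j)$ and $(x_i|\alpha_j)$ is $\pm D_j$. It has no indeterminacy in this multiplicity, since the two complexes containing the null-homotopies are zero and acyclic respectively. Replacing $\partial$ by $\tau\partial$ divides the Massey product by $\tau$. As $A_\infty$-isomorphisms preserve Massey products,
\[
 \lambda(x_i|\beta)\,\lambda(y_j|\alpha_i)\,\lambda(x_j|\alpha_i)
 =\tau\,\lambda(x_j|\beta)\,\lambda(y_j|\alpha_j)\,\lambda(x_i|\alpha_j).
\]
Multiplying the equations for $j=1$ and $j=2$ yields
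\[
 \frac{\lambda(y_1|\alpha_2)}{\lambda(y_1|\alpha_1)}=\tau^2\,\frac{\lambda(y_2|\alpha_2)}{\lambda(y_2|\alpha_1)}.
\]
Finally, $(z|\beta)(y_j|\alpha_1)=\pm(y_j|\alpha_2)(z|\gamma)$ is the only diagram of its multiplicity. Hence both fractions equal $\lambda(z|\beta)/\lambda(z|\gamma)$, and $\tau^2=1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:genus}}

\begin{proof}
Every $\ZZ/2$-graded differential graded category $\C$ has two deformations over $\kk[t]/(t^2)$.
\begin{itemize}
\item In $\C'$ the differential is multiplied by $1+t$.
\item In $\C''$ the differential of an odd morphism and the product of two odd morphisms are multiplied by $1+t$.
\end{itemize}
Both constructions are natural for differential graded functors. By the Morita invariance of the Hochschild complex \cite[\S5.4]{Kel}, the vanishing of either Hochschild class is a Morita invariant property. It also passes to full subcategories and to retracts.

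The deformation $\C'$ is trivial if the differential is zero. The deformation $\C''$ is trivial if the grading lifts to $\ZZ$: multiply the morphisms of degree $p$ by $(1+t)^{-\lfloor p/2\rfloor}$. It therefore suffices to show that the class of $\B''$ is non-zero, and that the class of $\B'$ is non-zero if $\operatorname{char}\kk\ne2$.

Suppose that one of the two cocycles is the coboundary of a cochain $b$. The cocycle preserves multiplicities, so we may assume that $b$ does. The component of $b$ of length zero vanishes, because $\B$ has no odd endomorphisms. Thus $b$ defines an $A_\infty$-isomorphism from the deformation to the trivial one that preserves multiplicities.

For $\B'$, Proposition~\ref{prop:scale} with $\tau=1+t$ gives $2t=0$, so $\operatorname{char}\kk=2$. For $\B''$, extend scalars to $R=\kk[t,\tau]/(t^2,\tau^2-1-t)$. Multiplying the odd morphisms by $\tau$ identifies the deformation with $(\B\otimes R,\tau\partial)$. Proposition~\ref{prop:scale} gives $t=0$ in $R$. This is false, since $R$ is free over $\kk[t]/(t^2)$.
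\end{proof}

\end{document}
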